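\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{qued}{Question D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}
\title{Harmonic surfaces determine the target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy spectrum of a closed Riemann surface $X$ in a closed Riemannian manifold $M$ is the set of energies of the harmonic maps from $X$ to $M$. We prove that these sets, as $X$ varies, determine $M$ up to isometry. We assume nothing about dimension, curvature or topology, the metric need not be generic, and multiplicities are not used. This answers a question of M.~J.~D.~Hamilton for all closed manifolds. More precisely, the spectra of $M$ are contained in those of $N$ exactly when $M$ admits a totally geodesic isometric immersion into $N$. Among negatively curved manifolds one genus suffices, although it has to depend on $M$. If the energies are marked by homotopy classes, then any genus at least two suffices. In genus one, this last statement is the Burns--Katok conjecture.
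\end{abstract}

\maketitle

\section{Introduction}
Closed geodesics are the oldest probes of a Riemannian manifold, and their limitations are well known. Their lengths do not determine the manifold, even if it is a hyperbolic surface \cite{Vi,Su}. Burns and Katok \cite{BK} conjectured that in negative curvature the lengths do determine the metric once they are marked by homotopy classes, and in general this remains open. Harmonic surfaces are the two-dimensional analogue of closed geodesics, with one new feature: the source has moduli. Sagman \cite{Sa} treats the metrics on the source and target as the parameters of a space of harmonic surfaces, and uses transversality in the target metric to describe its generic members. In this paper we hold the target fixed and apply transversality to the parameters of the source. The outcome is that the energies of harmonic surfaces form a complete invariant of the target.

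Throughout, Riemann surfaces are closed and connected, and $M$ and $N$ are closed, connected, smooth Riemannian manifolds of positive dimension. They need not be orientable, and their dimensions may differ. The energy of a map $f$ from a Riemann surface $X$ is $E(f)=\frac12\int_X|df|^2\,dA$, computed in any conformal metric.

\begin{defn}
The energy spectrum of $X$ in $M$ is the set
$$\Spec(X,M)=\{E(f)\,:\, f:X\to M \text{ is harmonic}\}\subset[0,\infty).$$
\end{defn}

This is only a set of numbers. It records neither homotopy classes nor multiplicities. Hamilton \cite{Ha} asked whether two non-isometric manifolds can always be distinguished by the energies of the harmonic maps from some closed oriented manifold. He verified this, counting multiplicities, for Milnor's pair of flat $16$-dimensional tori, with a four-dimensional source. Some compactness is needed, since every spectrum of Euclidean space or hyperbolic space is $\{0\}$. Our main result gives a positive answer for all closed targets, and shows that surfaces are enough.

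\begin{thma}
If $\Spec(X,M)=\Spec(X,N)$ for every Riemann surface $X$, then $M$ and $N$ are isometric. More precisely, the following are equivalent.
\begin{enumerate}
\item $\Spec(X,M)\subset\Spec(X,N)$ for every Riemann surface $X$.
\item For infinitely many $g$, there is $\epsilon_g>0$ such that $\Spec(X,M)\cap[0,\epsilon_g)\subset\Spec(X,N)$ for every $X$ of genus $g$.
\item There is a totally geodesic isometric immersion $M\to N$.
\end{enumerate}
\end{thma}

\begin{remark}
The theorem applies to simply connected manifolds, such as exotic spheres, where the harmonic maps that we use cannot be found by minimizing in a homotopy class. Producing them is a large part of the proof.
\end{remark}

\begin{remark}
Theorem A is a classical counterpart of the proposal of Friedan and Shenker \cite{FS} that a conformal field theory is encoded in its partition functions of all genera (see \cite{GV,CC}). There are also inverse problems for harmonic maps and minimal surfaces in which one prescribes boundary values in the target \cite{MT,CLLT}. In our setting no part of $M$ is identified with a part of $N$ beforehand.
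\end{remark}

Our other results concern manifolds of negative sectional curvature, always of dimension at least two. For these, the topological type of the source can be fixed.

\begin{thmb}
For every negatively curved $M$ there is an integer $g_0$ with the following property. If $N$ is negatively curved and, for a single $g\geq g_0$, we have $\Spec(X,M)=\Spec(X,N)$ for all $X$ of genus $g$, then $N$ is isometric to $M$. In each dimension, no choice of $g_0$ works for all hyperbolic $M$.
\end{thmb}

A marking removes the dependence on $M$. For a homotopy class $\mathbf f$ of maps $X\to M$, let $\mathcal E_M(X,\mathbf f)$ be the least energy in $\mathbf f$.

\begin{thmc}
Let $\Sigma$ be a closed oriented surface of genus at least two, and let $u:M\to N$ be a homotopy equivalence of negatively curved manifolds. Suppose that $\mathcal E_M(X,\mathbf f)=\mathcal E_N(X,u\circ\mathbf f)$ for every complex structure $X$ on $\Sigma$ and every homotopy class $\mathbf f$. Then $u$ is homotopic to an isometry.
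\end{thmc}

\begin{remark}
In negative curvature a non-constant harmonic torus maps onto a closed geodesic, so the genus one version of Theorem C is the Burns--Katok conjecture. That conjecture is known for surfaces \cite{Ot,Cr}, when one metric is locally symmetric \cite{Hs,BCG}, and for nearby metrics \cite{GL}. We do not prove it here. Slegers \cite{Sl} studied the function $\mathcal E_M(\cdot,\mathbf f)$ for a single class $\mathbf f$. He showed that for the identity class of a non-positively curved surface it determines the lengths of the simple closed geodesics.
\end{remark}

We leave open whether Theorems A and B have a common generalization.

\begin{qued}
Is every closed Riemannian manifold determined, among all closed Riemannian manifolds, by its energy spectra in one sufficiently large genus?
\end{qued}

\subsection{Outline of paper and proofs}
A Riemann surface with long necks resembles a graph whose edges are weighted by the reciprocals of the neck lengths. Section 2 is about harmonic maps from weighted graphs. Its key point is an application of Sard's theorem: for almost all weights, two harmonic graphs of equal energy have the same edge lengths, even if they lie in different manifolds.

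Section 3 passes between graphs and surfaces. Harmonic surfaces of small energy converge to harmonic graphs. Conversely, the energy of a non-degenerate harmonic graph, of any Morse index, is a limit of rescaled energies of harmonic surfaces. So, under the hypothesis of Theorem A, non-degenerate harmonic graphs in $M$ can be copied into $N$ without changing their edge lengths.

In Section 4 we reduce Theorem A to the assertion that every finite subset of $M$, together with its short connecting geodesics, is part of a non-degenerate harmonic graph. Copying larger and larger subsets then gives a map $M\to N$, as in Gromov's reconstruction of a compact metric space from its finite subsets \cite{Gr}. Section 5 proves the assertion. We balance the graph using the invariance of Liouville measure. To remove the degeneracy, we superimpose several copies of it with different weights and join them by edges of length zero.

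Theorems B and C are proved in Section 6. For Theorem B, we copy one rigid graph from $M$ to $N$, attach two movable vertices to it, and copy it back. For Theorem C, we stretch the three edges of a theta graph to infinity and recover the Busemann functions.

\section{Spaces of harmonic graphs}

\subsection{Conventions}
A weighted graph $(G,w)$ is a finite connected graph, with vertex set $\sV$ and non-empty edge set $\sE$, together with weights $w\in(0,\infty)^{\sE}$. Loops and multiple edges are allowed. The rank of $G$ is its first Betti number. Each edge $e$ is a copy of $[0,1]$ running from a vertex $e^-$ to a vertex $e^+$. We write $\inj(M)$ for the injectivity radius.

\subsection{Harmonic graphs}
The energy of a map $c:G\to M$ is $E_w(c)=\frac12\sum_e w_e\int_0^1|c_e'|^2$.

\begin{defn}
The map $c$ is harmonic if each $c_e$ is a geodesic, possibly constant, and
\begin{equation}\label{balance}
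\sum_{e^-=v}w_ec_e'(0)-\sum_{e^+=v}w_ec_e'(1)=0\qquad\text{for all }v\in\sV.
\end{equation}
\end{defn}

In this case $E_w(c)=\frac12\sum_e w_e\ell_e(c)^2$, where $\ell_e(c)$ is the length of $c_e$. For generic weights, the sum determines its terms.

\begin{lem}\label{sard}
Fix $G$, $M$ and $N$. For almost every $w$, any two harmonic maps $c:(G,w)\to M$ and $\hat c:(G,w)\to N$ with $E_w(c)=E_w(\hat c)$ satisfy $\ell_e(c)=\ell_e(\hat c)$ for every edge $e$.
\end{lem}

\begin{proof}
Subdivide each edge into $k$ equal pieces. Let $U_k(M)$ be the manifold of maps from the vertices of the subdivision to $M$ that send adjacent vertices to points at distance less than $\inj(M)$. Let $\Lambda_e^M:U_k(M)\to\R$ be $k/2$ times the sum of the $k$ squared distances along $e$. This function is smooth. If $c$ is harmonic and $k$ is large, then $c$ defines a critical point of $\sum_e w_e\Lambda^M_e$, at which $\Lambda_e^M=\ell_e(c)^2/2$.

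Put $Z=U_k(M)\times U_k(N)$ and $D=\Lambda^M-\Lambda^N:Z\to\R^{\sE}$. The set
$$Y=\{(w,z)\,:\,D(z)\neq0,\ w\cdot D(z)=0\}$$
is a smooth hypersurface in $(0,\infty)^{\sE}\times Z$. If the conclusion fails for $w$, then for some $k$ there is a point $(w,z)\in Y$ such that $z$ is critical for $w\cdot D$. The tangent space to $Y$ at this point is $\{(\dot w,\dot z):\dot w\cdot D(z)=0\}$. Hence $w$ is a critical value of the projection $Y\to\R^{\sE}$. By Sard's theorem, these values form a null set for each $k$.
\end{proof}

\subsection{Non-degenerate configurations}
Define a continuous function on $M^{\sV}$ by
$$F_w(x)=\frac12\sum_e w_e\,d(x_{e^-},x_{e^+})^2.$$
It is invariant under the compact Lie group $\Isom(M)$. On the open set where all $d(x_{e^-},x_{e^+})<\inj(M)$ it is smooth, and each critical point $x$ there gives a harmonic graph of energy $F_w(x)$.

\begin{defn}
Such a critical point $x$ is non-degenerate if the kernel of the Hessian of $F_w$ at $x$ is the tangent space to the orbit $\Isom(M)\cdot x$. In other words, the kernel consists of the restrictions of Killing fields.
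\end{defn}

\begin{lem}\label{persist}
If $x$ is a non-degenerate critical point of $F_w$, then for $w'$ near $w$ the function $F_{w'}$ has a non-degenerate critical point $x(w')$, and $x(w')\to x$ as $w'\to w$.
\end{lem}

\begin{proof}
Take a small disk $Z$ through $x$ whose tangent space is complementary to that of the orbit. The implicit function theorem gives a critical point $x(w')$ of $F_{w'}|_Z$ with invertible Hessian. For $w'$ near $w$, the tangent spaces to $Z$ and to the orbit of $x(w')$ still span the tangent space of $M^{\sV}$. By invariance, $x(w')$ is critical for $F_{w'}$ and the kernel of the Hessian contains the tangent space to the orbit. The kernel meets $T_{x(w')}Z$ trivially, so it is no larger.
\end{proof}

\subsection{Non-positive curvature}
We will use the following elementary fact.
\begin{itemize}
\item[$(*)$] Suppose convex functions on a Hadamard manifold converge locally uniformly to a function with a unique minimum point. Then they eventually attain their minima, and their minimum points and minimum values converge to those of the limit.
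\end{itemize}
Indeed, on any small sphere around the limiting minimum point, the functions are eventually larger than at the center.

Let $M=\Gamma\backslash\tilde M$ be non-positively curved. A homotopy class of maps $G\to M$ is described by elements $\gamma_e\in\Gamma$. The maps in the class with geodesic edges come from points $x\in\tilde M^{\sV}$, and their energy is the smooth convex function
\begin{equation}\label{convex}
\frac12\sum_e w_e\,d(x_{e^-},\gamma_ex_{e^+})^2.
\end{equation}
The next lemma is standard (compare \cite{KS}).

\begin{lem}\label{npc}
Each homotopy class contains a harmonic map. All harmonic maps in the class minimize energy, and they have the same edge lengths. Suppose that the curvature is negative and that, for some harmonic map in the class, two edges leave a vertex in linearly independent directions. Then \eqref{convex} has a unique minimum point.
\end{lem}

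\begin{proof}
Minimizers exist by Arzel\`a--Ascoli, and critical points of a convex function are minima. Join two minimum points by a geodesic in $\tilde M^{\sV}$, and let $J$ be the resulting variation field along the graph. The second variation vanishes, so $J$ is parallel along each edge and the lengths do not change. In negative curvature $J$ is also tangent to each non-constant edge. It then vanishes at the given vertex, and hence everywhere.
\end{proof}

\section{Harmonic surfaces with long necks}

\subsection{The surfaces}
Fix a weighted graph $(G,w)$. For each vertex $v$, choose a compact connected oriented Riemannian surface $P_v$ with one boundary circle for each half-edge at $v$. We require the metric to be a product near the boundary, with circles of length $1$. For $T\geq1$ put $L_e=T/w_e$, and join the $P_v$ by the flat cylinders
$$C_e=[0,L_e]\times\R/\Z,$$
with coordinates $(s,\theta)$. The result is a Riemann surface $X_T$. By choosing the genera of the $P_v$, we can give it any genus greater than or equal to the rank of $G$.

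Let $q:X_T\to G$ collapse $P_v$ to $v$ and send $(s,\theta)\in C_e$ to the point $s/L_e$ of $e$. Then
\begin{equation}\label{collapse}
T\,E(c\circ q)=E_w(c)
\end{equation}
for every piecewise smooth map $c$ from $G$. In this section, constants do not depend on $T$.

\subsection{From surfaces to graphs}
The convergence of necks to geodesics is familiar from the work of Chen--Tian \cite{CT} and Zhu \cite{Zh}. We need the rescaled energy and the balancing condition as well, so we give a proof.

\begin{prop}\label{limit}
Let $T_j\to\infty$, and let $h_j:X_{T_j}\to N$ be harmonic maps with $T_jE(h_j)\to\alpha<\infty$. Then there is a harmonic map $c:(G,w)\to N$ with $E_w(c)=\alpha$ such that, along a subsequence, $\sup d(h_j,c\circ q)\to0$.
\end{prop}

\begin{proof}
Embed $N$ isometrically in Euclidean space, with second fundamental form $A$. The harmonic map equation is $\Delta h=A(h)(\nabla h,\nabla h)$. The surfaces have uniformly bounded geometry and $E(h_j)\to0$. The small energy estimate of Sacks and Uhlenbeck \cite{SU} therefore gives $m_j:=\max|\nabla h_j|\leq CE(h_j)^{1/2}\to0$.

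We will use the following rescaling twice. Given points $z_j$ and positive numbers $\rho_j\to0$ with $m_j\leq C\rho_j$, put $u_j=(h_j-h_j(z_j))/\rho_j$. Then $\nabla u_j$ is bounded and $\Delta u_j\to0$ uniformly. A subsequence converges in $C^1_{loc}$ to a vector-valued harmonic function $u$ with bounded gradient. The domain of $u$ is either $\R\times\R/\Z$, or some $P_v$ with half-infinite cylinders attached. By Fourier expansion, $u=as+b$ in the first case. In the second case, $u$ has this form on each end, up to a term that decays exponentially together with its gradient. If all of the slopes $a$ vanish, then integration by parts shows that $u$ is constant.

We first claim that
\begin{equation}\label{gradient}
m_j\leq C/T_j.
\end{equation}
On $C_e$, the quantity
$$H_{e,j}=\int_{\R/\Z}\big(|\partial_sh_j|^2-|\partial_\theta h_j|^2\big)\,d\theta$$
does not depend on $s$, since its derivative is $2\int\langle\partial_sh_j,\Delta h_j\rangle\, d\theta=0$. Integrating in $s$ gives $|H_{e,j}|\leq2E(h_j)/L_e\leq CT_j^{-2}$. Suppose that $T_jm_j\to\infty$ along a subsequence. Rescale by $\rho_j=m_j$ at points where the gradient is largest, so that the limit $u$ is not constant. On an end that comes from $C_e$, its slope satisfies $|a|^2=\lim H_{e,j}/m_j^2=0$. This contradiction proves \eqref{gradient}.

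Now define $c_{e,j}(\tau)=\int_{\R/\Z}h_j(\tau L_e,\theta)\,d\theta$ for $\tau\in[0,1]$. Then
\begin{equation}\label{ode}
c_{e,j}''(\tau)=L_e^2\int_{\R/\Z}A(h_j)(\nabla h_j,\nabla h_j)(\tau L_e,\theta)\,d\theta.
\end{equation}
By \eqref{gradient} these curves are bounded in $C^2$, so after passing to a subsequence they converge in $C^1$ to curves $c_e$. The images of the $P_v$ and of the circles $\{s\}\times\R/\Z$ have diameter $O(1/T_j)$. Hence the $c_e$ fit together into a map $c:G\to N$, and $\sup d(h_j,c\circ q)\to0$.

Fix $\tau\in(0,1)$ and rescale by $\rho_j=1/L_e$ at the point $(\tau L_e,0)$. Every subsequential limit has the form $as+b$, and averaging in $\theta$ shows that $a=c_e'(\tau)$. Thus
$$L_e\,\partial_sh_j(\tau L_e,\theta)\to c_e'(\tau),\qquad L_e\,\partial_\theta h_j(\tau L_e,\theta)\to0,$$
uniformly in $\theta$. Dominated convergence in \eqref{ode} gives $c_e''=A(c_e)(c_e',c_e')$, so $c_e$ is a geodesic. It also gives $T_jE(h_j|_{C_e})\to\frac12w_e\int_0^1|c_e'|^2$. The energy on $P_v$ is $O(T_j^{-2})$, and so $E_w(c)=\alpha$. Finally, the divergence theorem on $P_v$ yields
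$$\sum_{e^-=v}w_ec_{e,j}'(0)-\sum_{e^+=v}w_ec_{e,j}'(1)=T_j\int_{P_v}\Delta h_j\,dA=O(T_j^{-1}),$$
which proves \eqref{balance}.
\end{proof}

\subsection{From graphs to surfaces}
In the other direction we only need to produce a critical value, and no gluing theorem is required. The argument follows the scheme of Jerrard and Sternberg \cite{JS} for finding critical points from a saddle of a $\Gamma$-limit. The deformation is provided by the harmonic map heat flow.

\begin{thm}[Struwe \cite{St}]\label{struwe}
There is $\epsilon(M)>0$ with the following property. For any smooth map of energy less than $\epsilon(M)$ from a closed Riemannian surface to $M$, the harmonic map heat flow exists smoothly for all time and does not increase energy. Along some sequence of times tending to infinity, it converges strongly in $W^{1,2}$ to a smooth harmonic map.
\end{thm}

One can take for $\epsilon(M)$ any positive lower bound for the energy of non-constant harmonic spheres in $M$ \cite{SU}. In particular, it does not depend on the surface. As usual for parabolic equations, these smooth solutions depend continuously on their initial data on bounded time intervals.

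\begin{prop}\label{exist}
Let $x$ be a non-degenerate critical point of $F_w$ on $M^{\sV}$. Then there are harmonic maps $f_T:X_T\to M$ with $T\,E(f_T)\to F_w(x)$ as $T\to\infty$.
\end{prop}

\begin{proof}
Write $F=F_w$ and $\alpha=F(x)$. The orbit of $x$ is a closed submanifold of $M^{\sV}$. Its normal bundle splits as $\nu^-\oplus\nu^+$ according to the signs of the eigenvalues of the Hessian. For small $\rho>0$, set
$$D^-=\exp\{\xi\in\nu^-_x:|\xi|\leq\rho\},\qquad D^+=\exp\{\xi\in\nu^+:|\xi|\leq\rho\}.$$
Thus $D^-$ is a single disk and $D^+$ is a disk bundle over the whole orbit. They have complementary dimensions, and they meet only at $x$, transversely. By Taylor's theorem there is $\delta>0$ such that
$$F\leq\alpha\text{ on }D^-,\qquad F\leq\alpha-\delta\text{ on }\partial D^-,\qquad F\geq\alpha\text{ on }D^+,\qquad F\geq\alpha+\delta\text{ on }\partial D^+.$$
Either boundary may be empty. Fix $\eta\in(0,\delta/2)$. It suffices to find, for each large $T$, a harmonic map $f$ with $|T\,E(f)-\alpha|\leq\eta$.

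For $y\in D^-$, let $f_y:X_T\to M$ equal $y_v$ on $P_v$ and $c_e(\chi(s/L_e))$ on $C_e$. Here $c_e$ is the minimizing geodesic from $y_{e^-}$ to $y_{e^+}$. The smooth function $\chi:[0,1]\to[0,1]$ equals $0$ near $0$ and $1$ near $1$, and we choose it with $\int(\chi')^2$ so close to $1$ that
\begin{equation}\label{up}
T\,E(f_y)\leq F(y)+\eta.
\end{equation}

Next, consider any smooth $f:X_T\to M$ with $T\,E(f)\leq\alpha+\eta$, and let $\bar f_v$ be its average over $P_v$ in an ambient Euclidean space. The Poincar\'e and trace inequalities give
$$\int_{P_v}|f-\bar f_v|^2+\int_{\partial P_v}|f-\bar f_v|^2\leq C/T.$$
For large $T$, the point $\bar f_v$ thus has a unique nearest point $\pi_v(f)\in M$, and $\int_{\partial P_v}d(f,\pi_v(f))^2\leq C/T$. On $C_e$, Cauchy--Schwarz gives $d(f(0,\theta),f(L_e,\theta))^2\leq L_e\int_0^{L_e}|\partial_sf|^2ds$ for each $\theta$. By the triangle inequality in $L^2(d\theta)$,
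$$d(\pi_{e^-}(f),\pi_{e^+}(f))\leq\big(2L_eE(f|_{C_e})\big)^{1/2}+CT^{-1/2}.$$
We square, multiply by $w_e/2$, and sum over the edges. For large $T$, the point $\pi(f)=(\pi_v(f))\in M^{\sV}$ then satisfies
\begin{equation}\label{down}
F(\pi(f))\leq T\,E(f)+\eta.
\end{equation}

Take $T$ large enough that also $(\alpha+\eta)/T<\epsilon(M)$, and let $f_y^t$ be the heat flow from $f_y$. Then $\Phi_t(y)=\pi(f_y^t)$ is a homotopy of maps $D^-\to M^{\sV}$ starting at the inclusion. By \eqref{up} and \eqref{down},
$$F(\Phi_t(y))\leq F(y)+2\eta.$$
Consequently $\Phi_t(\partial D^-)$ never meets $D^+$, and $\Phi_t(D^-)$ never meets $\partial D^+$. The mod $2$ intersection number of $\Phi_t$ with $D^+$ is therefore always $1$. So for every $t$ there is $y$ with $F(\Phi_t(y))\geq\alpha$, and by \eqref{down} the compact set
$$\{y\in D^-:T\,E(f_y^t)\geq\alpha-\eta\}$$
is non-empty. These sets decrease with $t$, so they have a common point $y$. Theorem \ref{struwe}, applied to $f_y$, gives the required harmonic map.
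\end{proof}

\subsection{Non-positively curved targets}
In non-positive curvature, minimization replaces the non-degeneracy assumption.

\begin{lem}\label{transfer}
Let $M$ be non-positively curved, and let $c:(G,w)\to M$ be harmonic.
\begin{enumerate}
\item $T\,\mathcal E_M(X_T,[c\circ q])\to E_w(c)$ as $T\to\infty$.
\item Suppose that $\Spec(X,M)\subset\Spec(X,N)$ for all $X$ of genus $g$, and that $G$ has rank at most $g$. Then some map $G\to N$ with geodesic edges has the same edge lengths as $c$.
\end{enumerate}
\end{lem}

\begin{proof}
The least energy in $[c\circ q]$ is attained by a harmonic map \cite{ES}, and it is at most $E_w(c)/T$ by \eqref{collapse}. Since $q$ has a right homotopy inverse, every harmonic graph obtained from these maps by Proposition \ref{limit} is homotopic to $c$. By Lemma \ref{npc} it has energy $E_w(c)$, which proves (1).

For (2), let $c_{w'}$ be a harmonic map homotopic to $c$ for the weights $w'$. By (1), the hypothesis, and Proposition \ref{limit}, there is a harmonic map $(G,w')\to N$ with the same energy as $c_{w'}$. For almost every $w'$ it has the same edge lengths, by Lemma \ref{sard}. Let $w'\to w$ through such weights. The maps $c_{w'}$ subconverge to a harmonic map for $w$ that is homotopic to $c$, and so has the edge lengths of $c$. A limit of the graphs in $N$ has the required property.
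\end{proof}

\section{Totally geodesic immersions}

\subsection{Maps that preserve short distances}
Let $r>0$. A map $\phi$ from a subset of $M$ to $N$ is \emph{$r$-isometric} if $d(\phi(p),\phi(p'))=d(p,p')$ whenever $d(p,p')<r$.

\begin{lem}\label{riso}
Every $r$-isometric map $M\to N$ is a smooth totally geodesic isometric immersion. Moreover, let $S_1\subset S_2\subset\cdots$ be finite sets with dense union in $M$, and let $\phi_j:S_j\to N$ be $r$-isometric. Then a subsequence converges pointwise on $\bigcup S_j$ to the restriction of an $r$-isometric map $M\to N$.
\end{lem}

\begin{proof}
An $r$-isometric map $\phi$ sends unit speed geodesics to curves that locally realize distance, that is, to unit speed geodesics. Hence $\phi(\exp_p\xi)=\exp_{\phi(p)}(I\xi)$ for a homogeneous map $I:T_pM\to T_{\phi(p)}N$. We have
$$|I\xi-I\zeta|=\lim_{t\to0^+}t^{-1}d\big(\phi(\exp_pt\xi),\phi(\exp_pt\zeta)\big)=|\xi-\zeta|,$$
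so $I$ is a linear isometric embedding. This proves the first assertion. The second follows from a diagonal argument and extension by continuity.
\end{proof}

\subsection{Proof of Theorem A}
For a finite set $S\subset M$, let $G_S$ be the graph on $S$ with one edge for each pair of distinct points at distance less than $r$. The following lemma is proved in the next section.

\begin{lem}\label{main}
Let $r>0$ be sufficiently small, depending only on $M$. For every finite set $S\subset M$ there are a weighted graph $(G,w)$ containing $G_S$ and a non-degenerate critical point $x$ of $F_w$ such that $x_p=p$ for all $p\in S$.
\end{lem}

\begin{proof}[Proof of Theorem A]
Composition with a totally geodesic isometric immersion preserves harmonicity and energy. So (3) implies (1), which implies (2).

Assume (2), and fix $r<\inj(N)$ as in Lemma \ref{main}. Given a finite set $S\subset M$, take $(G,w)$ and $x$ from that lemma. Choose a genus $g$ as in (2) that is at least the rank of $G$. For $w'$ near $w$, let $x(w')$ be the critical point from Lemma \ref{persist}, and build surfaces $X_T$ of genus $g$ from $(G,w')$.

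Proposition \ref{exist} gives harmonic maps $f_T:X_T\to M$ with $T\,E(f_T)\to F_{w'}(x(w'))$. Their energies are eventually less than $\epsilon_g$, so there are harmonic maps $X_T\to N$ with the same energies. By Proposition \ref{limit}, there is a harmonic map $c:(G,w')\to N$ of energy $F_{w'}(x(w'))$. For almost every $w'$, Lemma \ref{sard} gives
$$\ell_e(c)=d\big(x_{e^-}(w'),x_{e^+}(w')\big)\qquad\text{for all }e.$$
If $e$ is an edge of $G_S$ and $w'$ is close to $w$, then this length is less than $\inj(N)$, so it is the distance between the endpoints of $c_e$. Letting $w'\to w$ and using the compactness of $N$, we obtain an $r$-isometric map $S\to N$. Since $S$ was arbitrary, Lemma \ref{riso} gives (3).

If the spectra are equal, then there are isometric immersions in both directions. The dimensions agree, so both maps are Riemannian coverings. The volumes then agree, and so the coverings have degree one.
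\end{proof}

\section{The proof of non-degeneracy}
Here we prove Lemma \ref{main}. We borrow the language of frameworks in Euclidean space. The duality between contracting motions and positive stresses is that of Roth and Whiteley \cite{RW}. The common kernel of the stress forms appears in the theory of global rigidity \cite{Co,GHT}.

\subsection{Fields and stresses}
Put $\lambda(p,p')=\frac12d(p,p')^2$. Fix $r$ so small that $10r<\inj(M)$ and that, for every $p$, the Hessian of $\lambda(p,\cdot)$ is at least $\frac12$ on the ball of radius $r$ around $p$. If $\gamma$ is a unit speed geodesic, $p=\gamma(a)$, $p'=\gamma(b)$, and $0<b-a<r$, then
\begin{equation}\label{first}
d\lambda(V_p,V_{p'})=(b-a)\big(\langle V_{p'},\gamma'(b)\rangle-\langle V_p,\gamma'(a)\rangle\big).
\end{equation}

Let $S\subset M$ be finite. Each edge $e$ of $G_S$ defines a function $\lambda_e$ on $M^S$, and we take all derivatives at the inclusion of $S$. A \emph{field} on $S$ is an element $V$ of $\bigoplus_{p\in S}T_pM$. We call it \emph{trivial} if it is the restriction of a Killing field, and \emph{contracting} if $d\lambda_e(V)\leq0$ for every edge.

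A \emph{stress} on $S$ is a family of real numbers $\sigma_e$ with $\sum_e\sigma_e\,d\lambda_e=0$. We denote the Hessian of $\sum_e\sigma_e\lambda_e$ by $\Omega_\sigma$. Trivial fields lie in its kernel. A stress is \emph{positive} if every $\sigma_e>0$. Positive stresses are exactly the weights for which $G_S$, with minimizing edges, satisfies \eqref{balance}.

\begin{lem}\label{base}
There is a finite set $B\subset M$ with the following property. For every unit speed geodesic $\gamma$, some $b\in B$ satisfies $d(\gamma(r/2),b)<r/100$ and
$$\frac{d}{dt}d(\gamma(t),b)\leq-\frac12\qquad\text{for }0\leq t\leq r/4.$$
\end{lem}

\begin{proof}
For $b=\gamma(r/2)$ the derivative is $-1$. By compactness of the unit tangent bundle, the inequality holds for all $b$ within a uniform distance of $\gamma(r/2)$. So any sufficiently dense set will do.
\end{proof}

In particular, every point of $M$ is at distance less than $r/100$ from $B$, and $G_S$ is connected whenever $S\supset B$.

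\subsection{Positive stresses}

\begin{lem}\label{contract}
There is a finite set $S_0\supset B$ such that, on every finite $S\supset S_0$, all contracting fields are trivial and there is a positive stress.
\end{lem}

\begin{proof}
Stiemke's lemma says that a finite family of linear forms has a vanishing linear combination with positive coefficients, unless some vector makes all of the forms non-positive and one of them negative. So it is enough to prove the assertion about contracting fields.

Let $V$ be contracting on $S\supset B$, and suppose $V_p\neq0$. Apply Lemma \ref{base} to the geodesic leaving $p$ in the direction $-V_p$. Moving $p$ along $V_p$ increases $d(p,b)$ at a rate of at least $|V_p|/2$, which the motion of $b$ has to offset. Therefore
\begin{equation}\label{bound}
\max_S|V|\leq2\max_B|V|.
\end{equation}

Suppose the lemma fails. Then there are $(1/j)$-dense finite sets $S_j\supset B$ carrying non-trivial contracting fields $V^j$. After subtracting a Killing field, we may assume that $V^j|_B$ is orthogonal to the trivial fields on $B$. It is non-zero by \eqref{bound}, so we can normalize it to have norm one. Along a subsequence, $V^j|_B$ converges to a non-trivial field $W$ on $B$.

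Extend $V^j$ to a measurable vector field on $M$ by parallel transport from a nearest point of $S_j$. By \eqref{bound}, the extensions are uniformly bounded and satisfy $d\lambda(V_x^j,V_y^j)\leq C/j$ whenever $d(x,y)<r/2$. Let $V\in L^\infty$ be a weak-$*$ limit of a subsequence. The inequalities are linear, so they pass to the limit:
\begin{align}
d\lambda(V_x,V_y)&\leq0\quad\text{for almost all }(x,y)\text{ with }d(x,y)<r/2,\label{ae1}\\
d\lambda(W_b,V_y)&\leq0\quad\text{for each }b\in B\text{ and almost all }y\text{ with }d(b,y)<r/2.\label{ae2}
\end{align}

Let $\varphi_t$ be the geodesic flow on the unit tangent bundle, and put $h(\xi)=\langle V,\xi\rangle$. By \eqref{first} and \eqref{ae1}, we have $h(\varphi_t\xi)\leq h(\xi)$ for almost all $(\xi,t)$ with $0<t<r/2$. The two sides have the same integral with respect to Liouville measure. Hence equality holds almost everywhere in \eqref{ae1}.

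It follows that $V$ has a smooth representative. Indeed, given $x_0$, Fubini's theorem provides points $y_1,\dots,y_n$ close to $x_0$ such that the vectors $\exp_{x_0}^{-1}y_i$ form a basis, and such that $d\lambda(V_x,V_{y_i})=0$ for almost all $x$ near $x_0$. This is an invertible linear system for $V_x$, with coefficients that are smooth in $x$. For the smooth representative, $h$ is invariant under the geodesic flow, which means that $V$ is a Killing field.

Subtracting $d\lambda(V_b,V_y)=0$ from \eqref{ae2}, we get $\langle W_b-V_b,\exp_b^{-1}y\rangle\geq0$ for almost all $y$ near $b$. So $W_b=V_b$ for all $b\in B$, and $W$ is trivial. This is a contradiction.
\end{proof}

\subsection{The common kernel}
We have no control on the kernel of an individual form $\Omega_\sigma$. Instead we consider
$$K(S)=\bigcap_\sigma\ker\Omega_\sigma,$$
where $\sigma$ ranges over all stresses on $S$, of any sign.

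\begin{lem}\label{kernel}
There is a finite set $S_1\supset S_0$ such that, for every finite $S\supset S_1$, all fields in $K(S)$ are trivial.
\end{lem}

\begin{proof}
A stress on $S$ extends by zero to any larger set $S'$, so restriction maps $K(S')$ to $K(S)$. Let $V\in K(S)$ with $S\supset S_0$, and let $p\in S\setminus S_0$. Choose a positive stress $\sigma$ on $S_0\cup\{p\}$. Pair $V$, under $\Omega_\sigma$, with the field that equals $V_p$ at $p$ and vanishes elsewhere. By our choice of $r$, this gives
$$0\geq\sum_{e\ni p}\sigma_e\Big(\frac12|V_p|^2-C|V_p|\max_{S_0}|V|\Big),$$
where $C$ bounds the mixed second derivatives of $\lambda$ at distances up to $r$. Hence
\begin{equation}\label{bound2}
|V_p|\leq2C\max_{S_0}|V|.
\end{equation}
Thus the restriction maps between sets containing $S_0$ are injective. Choose $S_1\supset S_0$ to minimize $\dim K(S_1)$. The restriction maps between sets containing $S_1$ are then bijective.

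Let $S\supset S_1$ and $V\in K(S)$. By what we have shown, $V$ extends to a vector field on all of $M$ whose restriction to each finite $S'\supset S$ lies in $K(S')$. This vector field is bounded by \eqref{bound2}. We will not need it to be continuous.

Let $\gamma:\R\to M$ be a unit speed geodesic, and set $h(t)=\langle V_{\gamma(t)},\gamma'(t)\rangle$. Take $a,b>0$ with $a+b<r$, and consider the points $\gamma(t-a)$, $\gamma(t)$, $\gamma(t+b)$. For any three points $x,y,z$, the triangle inequality gives
\begin{equation}\label{triple}
\frac{\lambda(x,y)}{a}+\frac{\lambda(y,z)}{b}-\frac{\lambda(x,z)}{a+b}\ \geq\ \frac{\big(b\,d(x,y)-a\,d(y,z)\big)^2}{2ab(a+b)}.
\end{equation}
Both sides vanish at our three points. So the left side has a minimum there, and its coefficients define a stress $\sigma$ on any finite set containing the points. Since $\Omega_\sigma(V,V)=0$, the inequality forces the derivative of $b\,d(x,y)-a\,d(y,z)$ along $V$ to vanish. That is,
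$$\frac{h(t)-h(t-a)}{a}=\frac{h(t+b)-h(t)}{b}.$$
Hence $h$ is affine on short intervals, and therefore on $\R$. It is bounded, so it is constant. By \eqref{first}, $d\lambda_e(V)=0$ on every edge of $G_S$, and Lemma \ref{contract} shows that $V$ is trivial on $S$.
\end{proof}

\subsection{Superimposing the stresses}

\begin{proof}[Proof of Lemma \ref{main}]
We may enlarge $S$ so that it contains $S_1$. The positive stresses form a non-empty open subset of the vector space of stresses, so this space has a basis $\sigma^1,\dots,\sigma^k$ of positive stresses.

Let $G$ have vertex set $S\times\{1,\dots,k\}$. On the $i$th layer, put a copy of $G_S$ with weights $\sigma^i$. Join $(p,i)$ to $(p,i+1)$ by an edge of weight $\epsilon>0$. We identify $G_S$ with the first layer, and set $x_{(p,i)}=p$. Each layer is balanced and the new edges have length zero, so $x$ is a critical point. Its Hessian is $\Omega+\epsilon\Pi$, where
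$$\Omega(V,V)=\sum_{i=1}^k\Omega_{\sigma^i}(V^i,V^i),\qquad\Pi(V,V)=\sum_{i=1}^{k-1}\sum_{p\in S}|V^i_p-V^{i+1}_p|^2.$$

Restrictions of Killing fields lie in the kernels of both forms, and we pass to the quotient by them. If $V\in\ker\Omega$ and $\Pi(V,V)=0$, then all of the $V^i$ equal a single field in $K(S)$, which is trivial by Lemma \ref{kernel}. So on the quotient, $\Pi$ is positive definite on $\ker\Omega$. Choose a complement $Z$ to $\ker\Omega$. In a basis adapted to the splitting,
$$\det(\Omega+\epsilon\Pi)=\epsilon^{\dim\ker\Omega}\big(\det(\Pi|_{\ker\Omega})\det(\Omega|_Z)+O(\epsilon)\big).$$
This is non-zero for small $\epsilon>0$, and then $x$ is non-degenerate.
\end{proof}

This completes the proof of Theorem A.

\section{A single genus in negative curvature}

\subsection{A rigid finite set}
Let $M$ be negatively curved, and keep $r$, $B$ and $S_0$ from Section 5.

\begin{lem}\label{rigid}
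Every finite subset of $M$ is contained in a finite set $S\supset S_0$ such that each $r$-isometric map $S\to M$ is the restriction of an isometry.
\end{lem}

\begin{proof}
Otherwise there are increasing finite sets $S^j\supset S_0$ with dense union, and $r$-isometric maps $\phi_j:S^j\to M$ that do not extend to isometries. By Lemma \ref{riso}, a subsequence converges to a Riemannian covering $M\to M$, which must be an isometry. Composing with its inverse, we may assume that the limit is the identity.

By Bochner's theorem, $M$ has no non-zero Killing fields. Lemma \ref{contract} then shows that the map $(\lambda_e)$ on $M^{S_0}$ is an immersion at the inclusion, and so it is locally injective. Hence $\phi_j$ fixes $S_0$ pointwise for large $j$.

Let $p\in S^j$. Both $p$ and $\phi_j(p)$ are within $r/100$ of the same point of $B$. If they are distinct, apply Lemma \ref{base} to the minimizing geodesic from $p$ through $\phi_j(p)$. This gives $b\in B$ with $d(\phi_j(p),b)<d(p,b)<r$, which is impossible. So $\phi_j$ is the inclusion, a contradiction.
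\end{proof}

\subsection{Proof of Theorem B}
Choose $S$ as in Lemma \ref{rigid}, containing three points at mutual distances less than $r$ that satisfy the strict triangle inequalities. Put $g_0=(|S|+2)^2$. Let $N$ and $g\geq g_0$ be as in Theorem B. Lemma \ref{transfer} applies in both directions to graphs with at most $g_0$ edges.

A shortest closed geodesic of $N$ is a harmonic loop of length $2\inj(N)$. By Lemma \ref{transfer}, $M$ contains a geodesic loop of the same length, and so $\inj(N)\geq\inj(M)>10r$. Next, $G_S$ with a positive stress is a harmonic graph in $M$. The proof of Lemma \ref{transfer} gives a map $c:G_S\to N$ with the same edge lengths, which is harmonic because it is a limit of harmonic maps. Its restriction $\phi$ to $S$ is $r$-isometric. Because of the three chosen points, two edges of $c$ leave a vertex in linearly independent directions.

\begin{lem}\label{probe}
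Let $y,z\in N$. There are points $\hat y,\hat z\in M$ such that each of the equations
$$d(\hat y,p)=d(y,\phi(p)),\qquad d(\hat z,p)=d(z,\phi(p)),\qquad d(\hat y,\hat z)=d(y,z),\qquad p\in S,$$
holds whenever its right side is less than $\inj(M)$.
\end{lem}

\begin{proof}
Fix $p_0\in S$. The geodesic loops based at $\phi(p_0)$ have dense union in $N$, because an orbit of $\pi_1(N)$ accumulates at every point of the sphere at infinity. By compactness, it is enough to treat points $y$ and $z$ that lie in the interiors of two such loops.

Attach two loops of weight $\delta$ to $G_S$ at $p_0$, in the homotopy classes of these geodesic loops. By Lemma \ref{npc} and $(*)$, as $\delta\to0$ the harmonic maps in the resulting class converge to $c$ together with the two geodesic loops. Insert a vertex in each loop at the parameter of $y$ or $z$. Splitting an edge of weight $\delta$ at the parameter $\tau$ into edges of weights $\delta/\tau$ and $\delta/(1-\tau)$ preserves harmonicity. We now have a harmonic graph with $|S|+2$ vertices, which converge to the points $\phi(p)$, $y$ and $z$. For small $\delta$, it still satisfies the uniqueness criterion of Lemma \ref{npc}.

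Join every two of these vertices by a further edge of weight $\delta'$, in the homotopy class of a minimizing geodesic between their images. By $(*)$ again, as $\delta'\to0$ the lengths of the new edges under the harmonic map converge to the distances between those images. The graph has at most $\binom{|S|}{2}+4+\binom{|S|+2}{2}\leq g_0$ edges, so Lemma \ref{transfer} realizes its edge lengths by geodesics in $M$.

Let $\delta'\to0$ and then $\delta\to0$. We obtain points $\hat p$, $\hat y$ and $\hat z$ in $M$ that reproduce every distance less than $\inj(M)$ among the points $\phi(p)$, $y$ and $z$. In particular, $p\mapsto\hat p$ is $r$-isometric on $S$. By Lemma \ref{rigid}, after applying an isometry of $M$ we have $\hat p=p$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $U\subset N$ be the open $(r/10)$-neighbourhood of $\phi(S)$. Take $y\in U$, and $p\in S$ with $d(y,\phi(p))<r/10$. Every point $\hat y$ given by Lemma \ref{probe} satisfies
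\begin{equation}\label{locate}
d(\hat y,p')=d(y,\phi(p'))\qquad\text{for all }p'\in S\text{ with }d(p,p')<r.
\end{equation}
These equations determine $\hat y$. Indeed, two solutions both lie within $r/10$ of $p$. If they were distinct, Lemma \ref{base} would give a point $b\in B$ with $d(p,b)<r$ that is closer to one than to the other.

Some $p'\in B$ is within $r/100$ of $\hat y$, and then \eqref{locate} shows that $y$ is within $r/100$ of $\phi(S)$. Hence $U$ is closed as well as open, and $U=N$. We obtain a well-defined map $\psi:N\to M$, $\psi(y)=\hat y$. By Lemma \ref{probe} it is $r$-isometric, so it is a totally geodesic isometric immersion. By \eqref{locate}, $\psi^{-1}(p)=\{\phi(p)\}$ for each $p\in S$.

The image of $d\psi$ at $\phi(p)$ contains $\exp_p^{-1}b$ for all $b\in B$ with $d(p,b)<r$. These vectors span $T_pM$, by Lemma \ref{base}. So $\psi$ is a Riemannian covering. It has a fiber with one point, and therefore it is an isometry.

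The last assertion is a variant of Sunada's construction \cite{Su}. Given $g$, let $H_1=\mathbb F_2^{2g+1}$, let $H_2\subset H_1$ be a hyperplane, and let $Q=H_1\rtimes \mathrm{GL}(H_1)$. Every subgroup of $H_1$ generated by $2g$ elements is conjugate in $Q$ to a subgroup of $H_2$. In each dimension at least two, there are closed hyperbolic manifolds whose fundamental groups surject onto free groups of arbitrarily large rank \cite{Lu}. So there is a closed hyperbolic manifold $M_0$ with a surjection $\pi_1(M_0)\to Q$. Let $M_i\to M_0$ be the cover given by the preimage of $H_i$.

Then $M_2$ is a double cover of $M_1$, and they have different volumes. On the other hand, a map from a surface of genus $g$ to $M_0$ lifts to $M_1$ if and only if it lifts to $M_2$. Lifting preserves harmonicity and energy, so $\Spec(X,M_1)=\Spec(X,M_2)$ for every $X$ of genus $g$.
\end{proof}

\subsection{Proof of Theorem C}
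Use $u$ to identify the two fundamental groups with a group $\Gamma$. A lift of $u$ is a quasi-isometry $\tilde M\to\tilde N$, and it identifies the two spheres at infinity with a single $\Gamma$-space $\partial\Gamma$. Fix base points $o\in\tilde M$ and $o'\in\tilde N$. For $\xi\in\partial\Gamma$, let $b_\xi$ and $b'_\xi$ be the Busemann functions that vanish at the base points. They are $C^2$ and convex, and their Hessians are positive definite on the orthogonal complements of their gradients \cite{HI}.

The marked length spectrum controls the minima of sums of two Busemann functions, through the cross ratio (see \cite{Ot2,Bi}). We will see that genus two controls sums of three, and that this is enough. Let $\mathcal T\subset(0,\infty)^3$ be the set of triples satisfying the strict triangle inequalities. For $t\in\mathcal T$ and distinct $\xi_1,\xi_2,\xi_3$, the function $\sum_it_ib_{\xi_i}$ has positive asymptotic slope along every ray, so it is proper. Its Hessian is positive definite, since three distinct unit vectors are not collinear. It therefore has a unique minimum point. The same holds in $\tilde N$.

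\begin{lem}\label{three}
After adding a constant, depending on $\xi$, to each $b'_\xi$, we have
$$\min_{\tilde M}\sum_it_ib_{\xi_i}=\min_{\tilde N}\sum_it_ib'_{\xi_i}$$
for all distinct $\xi_1,\xi_2,\xi_3$ and all $t\in\mathcal T$. The minimum points $x$ and $x'$ satisfy $b_{\xi_i}(x)=b'_{\xi_i}(x')$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Let $G$ be the graph with two vertices joined by three edges. It has rank two, so we can build the surfaces $X_T$ with the genus of $\Sigma$. By the hypothesis and Lemma \ref{transfer}(1), the number
$$\min_{x,y}\frac12\sum_iw_i\,d(x,\gamma_iy)^2$$
is the same in $\tilde M$ and $\tilde N$, for all $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ and all weights. Since $td=\inf_{w>0}\frac12(wd^2+t^2/w)$, the number
$$m(\gamma_1,\gamma_2,\gamma_3;t)=\inf_{x,y}\sum_it_i\,d(x,\gamma_iy)$$
is also the same in both spaces.

The pairs of endpoints of axes of elements of $\Gamma$ are dense in $\partial\Gamma\times\partial\Gamma$. Taking high powers, we can fix for each $\xi$ a sequence $\gamma_j^\xi\in\Gamma$ such that both $\gamma_j^\xi o$ and $(\gamma_j^\xi)^{-1}o$ converge to $\xi$. The same then holds for $o'$. For $\gamma=\gamma_j^\xi$,
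$$d(x,\gamma y)-d(o,\gamma o)=\big(d(x,\gamma y)-d(o,\gamma y)\big)+\big(d(\gamma^{-1}o,y)-d(\gamma^{-1}o,o)\big)\to b_\xi(x)+b_\xi(y),$$
locally uniformly in $(x,y)$. By $(*)$, for $t\in\mathcal T$,
$$m(\gamma_j^{\xi_1},\gamma_j^{\xi_2},\gamma_j^{\xi_3};t)-\sum_it_i\,d(o,\gamma_j^{\xi_i}o)\to2\min_{\tilde M}\sum_it_ib_{\xi_i}.$$
Set $\tau_j(\xi)=d(o',\gamma_j^\xi o')-d(o,\gamma_j^\xi o)$. Subtracting the corresponding limit in $\tilde N$ gives
$$\sum_it_i\tau_j(\xi_i)\to2\min_{\tilde M}\sum_it_ib_{\xi_i}-2\min_{\tilde N}\sum_it_ib'_{\xi_i}.$$
Since $\mathcal T$ spans $\R^3$, each sequence $\tau_j(\xi)$ has a limit $\tau(\xi)$. Replacing $b'_\xi$ by $b'_\xi+\tau(\xi)/2$ proves the first assertion. The minimum point is a $C^1$ function of $t$, by the implicit function theorem, and so the derivative of the minimum value in $t_i$ is $b_{\xi_i}(x)$. The second assertion follows by differentiating the first.
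\end{proof}

\begin{proof}[Proof of Theorem C]
Normalize the functions $b'_\xi$ as in Lemma \ref{three}. Let $x\in\tilde M$, and choose a complete geodesic $l$ through $x$, with endpoints $\xi_1$ and $\xi_2$. Let $l'$ be the geodesic in $\tilde N$ with the same endpoints, and let $x'$ be the unique point of $l'$ with $b'_{\xi_1}(x')=b_{\xi_1}(x)$. We claim that
\begin{equation}\label{all}
b'_\eta(x')=b_\eta(x)\qquad\text{for every }\eta\in\partial\Gamma.
\end{equation}

Fix $\eta\neq\xi_1,\xi_2$. For $|\theta|<\frac12$, put
$$P=b_{\xi_1}+b_{\xi_2},\qquad R=\theta(b_{\xi_1}-b_{\xi_2})+b_\eta.$$
The minimum set of $P$ is $l$. Along $l$, the derivative of $b_\eta$ increases strictly from $-1$ to $1$, and $b_{\xi_1}-b_{\xi_2}$ is affine with slope $\pm2$. So $R|_l$ has a unique minimum point $x_\theta$, and we can choose $\theta$ so that $x_\theta=x$.

For $0<\epsilon\leq1$, the triple $(1+\epsilon\theta,1-\epsilon\theta,\epsilon)$ lies in $\mathcal T$. Let $y_\epsilon$ be the minimum point of $P+\epsilon R$. Since $P(y_\epsilon)\geq P(x_\theta)$, we have $R(y_\epsilon)\leq R(x_\theta)$. It follows that $(P+R)(y_\epsilon)\leq(P+R)(x_\theta)$, and so the points $y_\epsilon$ stay bounded. Any limit as $\epsilon\to0$ minimizes $P$ and satisfies $R\leq R(x_\theta)$. Hence $y_\epsilon\to x_\theta$.

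In the same way, the minimum points $y'_\epsilon$ in $\tilde N$ converge to a point $x'_\theta\in l'$. By Lemma \ref{three}, the Busemann functions of $\xi_1$, $\xi_2$ and $\eta$ take the same values at $x_\theta$ as their counterparts take at $x'_\theta$. The first of these equalities says that $x'_\theta=x'$, and the other two prove \eqref{all}.

In a Hadamard manifold, $d(x,y)=\sup_\eta(b_\eta(x)-b_\eta(y))$, however the Busemann functions are normalized. So \eqref{all} determines $x'$, and $\Phi(x)=x'$ defines a distance preserving map $\tilde M\to\tilde N$. By symmetry it is onto. By \eqref{all}, it induces the given identification of the spheres at infinity. Thus, for $\gamma\in\Gamma$, the isometry $\gamma^{-1}\Phi^{-1}\gamma\Phi$ of $\tilde M$ fixes the sphere at infinity pointwise. It preserves every geodesic, and so it is the identity. Therefore $\Phi$ descends to an isometry $M\to N$ inducing the same map on fundamental groups as $u$. Since $N$ is aspherical, this isometry is homotopic to $u$.
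\end{proof}

\subsection{Toward a single genus in general}
The proof of Theorem A uses unbounded genus for two reasons. The scale $r$ has to be smaller than $\inj(N)$, which is not known in advance, and the finite sets have to become dense in $M$. In Theorem B, closed geodesics control the injectivity radius, and convexity lets two movable vertices reach every pair of points of $N$. Without a curvature assumption, the copy in $N$ of a graph in $M$ may be degenerate, and we do not know how to attach movable vertices to it. An answer to Question D by this method would have to address both points.

\end{document}
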